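\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\wt}{\mathtt{wt}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\wmct}{\textup{\textsc{wMC-Tree}}}

\title{Weighted Multicut in Trees without Flow Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Weighted Multicut} on trees, one looks for at most $k$ vertices, of total weight at most $\ww$, that meet every path in a given family of paths of a vertex-weighted tree. Galby, Marx, Schepper, Sharma and Tale [WG 2022] gave a randomized algorithm for this problem with running time $2^{\OO(k^4)}\cdot n^{\OO(1)}$. Their proof rests on directed flow augmentation and on the algorithm for \textsc{Weighted Digraph Pair Cut} that is built on it. We give a short proof that uses no outside result. The algorithm is a deterministic branching procedure, which performs a binary search on several paths of the tree at once and runs in time $2^{\OO(k^2\log k)}\cdot n^{\OO(1)}$.

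The same procedure runs in time $2^{\OO(\ell^2\log\ell)}\cdot n^{\OO(1)}$ on trees with $\ell$ leaves, however large $k$ is. This answers a question of Galby et al.
\end{abstract}

\section{Introduction}

A \emph{multicut} for a graph and a set $\calP$ of terminal pairs is a set of edges, or of vertices, whose removal separates the two terminals of every pair. Marx and Razgon~\cite{MR} and Bousquet, Daligault and Thomass\'e~\cite{BDT} proved that finding a multicut of size at most $k$ is fixed-parameter tractable (FPT) in $k$. The edge version is NP-hard already on trees~\cite{GVY}, where a two-way branching solves it in time $2^k\cdot n^{\OO(1)}$~\cite{GN}.

\paragraph*{Weighted Multicut on Trees.}
These algorithms exchange a part of the solution for one that cuts at least as much. With weights, the replacement may be more expensive. Bousquet et al.~\cite{BDTY} asked whether the weighted problem on trees is FPT, and Galby, Marx, Schepper, Sharma and Tale~\cite{GMSST} showed that it is. They treat the following vertex version. It contains the edge version: subdivide each edge, move its weight to the new vertex, and give the old vertices weight $\ww+1$.

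\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Weighted Multicut on Tree} (\wmct)\\
\textbf{Input:} An $n$-vertex tree $T$ with weights $\wt\colon V(T)\to\mathbb{N}$, pairs $\calP\subseteq V(T)\times V(T)$, and positive integers $k$ and $\ww$.\\
\textbf{Question:} Can the $(s,t)$-paths of all pairs $(s,t)\in\calP$ be met by a set of at most $k$ vertices whose weight is at most $\ww$?
\end{minipage}}

\paragraph*{Flow Augmentation.}
The randomized $2^{\OO(k^4)}\cdot n^{\OO(1)}$-time algorithm of~\cite{GMSST} starts from an unweighted multicut and branches until it reaches instances in which all paths share a vertex. These are passed to the algorithm of Kim, Kratsch, Pilipczuk and Wahlstr\"om~\cite{KKPW1} for \textsc{Weighted Digraph Pair Cut}, which in turn relies on their directed flow augmentation theorem. Most of the difficulty lies in these two results. Flow augmentation has since been derandomized~\cite{KKPW1}, and Kim, Masa\v{r}\'ik, Pilipczuk, Sharma and Wahlstr\"om~\cite{KMPSW} have shown that \textsc{Weighted Multicut} is FPT on all undirected graphs, using a more general pair cut algorithm~\cite{KKPW3}. We know of no earlier proof for trees that avoids flow augmentation.

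\paragraph*{Main Result.}
We prove the theorem of Galby et al.\ from first principles. The algorithm is deterministic and has a better dependence on $k$.

\begin{theorem}\label{thm:k}
There is a deterministic algorithm for \wmct{} with running time $2^{\OO(k^2\log k)}\cdot n^{\OO(1)}$.
\end{theorem}

\paragraph*{Structural Parameterizations.}
Galby et al.\ also solve the problem \emph{without} the size bound in time $2^{\OO(\ell^2\log\ell)}\cdot n^{\OO(1)}$, where $\ell$ is the number of leaves. They ask whether it remains FPT in $\ell$ when both size and weight are bounded~\cite[Section~6]{GMSST}. Our algorithm shows that it does, and taking $k=n$ recovers their result.

\begin{theorem}\label{thm:l}
On trees with $\ell$ leaves, there is a deterministic algorithm for \wmct{} with running time $2^{\OO(\ell^2\log\ell)}\cdot n^{\OO(1)}$.
\end{theorem}

\paragraph*{Our Methods.}
Working from the leaves to the root, we only need to find the topmost vertices of a multicut. We maintain at most $k$ vertical paths, called chains, each of which contains one of these vertices. A pair that no chain can serve gives a new chain. Groups of chains that share no pair are solved separately.

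It remains to locate the vertices on a connected group of chains. An independent binary search on each chain would have about $n^k$ outcomes. Instead, we cut one chain in the middle and cut the others greedily at matching positions (Lemma~\ref{lem:split}). In all branches but two, either a new chain is forced or two chains stop sharing pairs, and this can happen only $\OO(k^2)$ times. The two remaining branches halve a chain and \emph{have no pair in common}. Hence each pair appears in only $(k\log n)^{\OO(k^2)}$ nodes of the search tree, which is an FPT bound.

Several ingredients come from earlier work. Galby et al.~\cite{GMSST} view rooted instances as pair cut problems, and they add to the weight of a vertex the optimum below it, for each size budget. Lemma~\ref{lem:antichain} is a bottom-up form of these two ideas. Atalig et al.~\cite{ACKMT} use a similar dynamic program over descendants for a min-max objective. Choosing one element from each of a few paths, and measuring progress on a small graph that records which paths interact, are ideas from the flow augmentation papers~\cite{KKPW1,KKPW3}. Monotone constraints between a few ordered variables have also been handled through twin-width~\cite{HJLMPSS}. What we add is the simultaneous splitting of the chains and the counting argument that goes with it.

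\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:k} and~\ref{sec:l} contain the proofs of Theorems~\ref{thm:k} and~\ref{thm:l}, and Section~\ref{sec:future} lists open questions.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, take logarithms to base $2$, and set $\min\emptyset=\infty$. We may assume that $n\ge2$ and $k\le n$. Weights are only added and compared, and we suppress the cost of these operations.

\paragraph*{Trees.}
Root $T$ arbitrarily. Every vertex counts as its own ancestor and descendant. Let $T_v$ be the subtree formed by the descendants of $v$, and let $T_v^\dag$ be the forest $T_v-v$. Two vertices are \emph{comparable} if one is an ancestor of the other. An \emph{antichain} is a set in which no two distinct vertices are comparable.

A \emph{chain} $Q$ is the vertex set of the path from a vertex, its \emph{top}, to a descendant of that vertex, its \emph{bottom}. \emph{Splitting} $Q$ at $z\in Q$ gives the \emph{upper part} $Q\up$, whose bottom is $z$, and the possibly empty \emph{lower part} $Q\dn=Q\setminus Q\up$.

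\paragraph*{Terminal Pairs.}
For a subforest $F$ of $T$, let $\calP_F$ be the set of pairs in $\calP$ whose path lies in $F$. Let $\opt(F,\kappa)$ be the minimum weight of a set of at most $\kappa$ vertices of $F$ that meets all these paths.

A vertex \emph{covers} a pair $(s,t)$ if it is an ancestor of $s$ or of $t$. A vertex set covers a set of pairs if each pair is covered by one of its vertices. A chain \emph{touches} a pair if its top covers the pair. Note that the vertices of a chain that cover a given pair form an initial segment, starting from the top.

\section{\wmct{} Parameterized by the Solution Size}\label{sec:k}

We first reduce the problem to finding a cheapest antichain that covers the pairs. For a vertex $v$ and $j\in[k]$, put
\[
  c(v,j)=\wt(v)+\opt(T_v^\dag,j-1).
\]
This is the price of deleting $v$ and solving $T_v$ with at most $j$ vertices in total. For a vertex set $A$ and $0\le\kappa\le k$, put
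\[
  \cost(A,\kappa)=\min\Big\{\sum_{a\in A}c(a,j_a)\;:\; j_a\in[k]\text{ for }a\in A,\ \sum_{a\in A}j_a\le\kappa\Big\}.
\]
Removing vertices from $A$ does not increase the cost, and for disjoint sets $A',A''$ we have
\begin{equation}\label{eq:union}
  \cost(A'\cup A'',\kappa)=\min_{\kappa'+\kappa''=\kappa}\big(\cost(A',\kappa')+\cost(A'',\kappa'')\big).
\end{equation}

\begin{lemma}\label{lem:antichain}
Let $F$ be $T$ or one of the forests $T_v^\dag$, and let $0\le\kappa\le k$. Then $\opt(F,\kappa)$ is the minimum of $\cost(A,\kappa)$ over all antichains $A\subseteq V(F)$ that cover $\calP_F$.
\end{lemma}

\begin{proof}
Let $A$ be such an antichain of finite cost, attained by the numbers $j_a$. Add to $A$, for each $a\in A$, a set attaining $\opt(T_a^\dag,j_a-1)$. The resulting set has size at most $\kappa$ and weight $\cost(A,\kappa)$. Each path of $\calP_F$ has an endpoint in some $T_a$, so it contains $a$ or lies in $T_a^\dag$. In both cases it is met.

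Conversely, let $S$ attain $\opt(F,\kappa)$, and let $A$ consist of the vertices of $S$ that have no proper ancestor in $S$. Every vertex of the $(s,t)$-path is an ancestor of $s$ or $t$. So $S$ covers $\calP_F$, and hence so does the antichain $A$. The sets $S_a=S\cap V(T_a)$, $a\in A$, partition $S$. Each $S_a\setminus\{a\}$ meets all paths of $\calP_{T_a^\dag}$, so $c(a,|S_a|)\le\wt(S_a)$. Thus $\cost(A,\kappa)\le\wt(S)$.
\end{proof}

\paragraph*{States.}
Fix $F$ as in Lemma~\ref{lem:antichain} and suppose that $c(v,j)$ is known for all $v\in V(F)$ and $j\in[k]$. Fix also a bound $q\ge1$ on the size of the antichain; for Theorem~\ref{thm:k} it will be $q=k$.

A \emph{state} is a triple $\calI=(R,\calQ,r)$, where $R\subseteq\calP_F$, $\calQ$ is a family of $m$ chains in $F$ with pairwise incomparable tops, and $m\le r\le q$. A \emph{solution} of $\calI$ is an antichain $A\subseteq V(F)$ of size at most $r$ that covers $R$ and meets every chain of $\calQ$. It necessarily has exactly one vertex on each chain. Let $\val_\calI(\kappa)$ be the minimum of $\cost(A,\kappa)$ over all solutions $A$. Our goal is to compute this table, for $0\le\kappa\le k$, for the \emph{initial state} $(\calP_F,\emptyset,q)$.

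Whenever we create a state, \emph{we remove from $R$ all pairs covered by the bottom of a chain}. This does not change the solutions, because every vertex of that chain covers these pairs. A branch that would have an empty chain, or more than $r$ chains, has no solution and is omitted.

The subtrees rooted at the tops are disjoint, so a pair is touched by at most two chains. If it is touched by two, then it has one endpoint in each of their subtrees, and we say that it \emph{links} them. Let $H$ be the graph on $\calQ$ in which two chains are adjacent if some pair of $R$ links them. The next lemma is the key step.

\begin{lemma}\label{lem:split}
Suppose that $R\ne\emptyset$, that every pair of $R$ links two chains, and that $H$ is connected. In polynomial time we can number the chains $Q_1,\dots,Q_m$, split each $Q_j$ at a vertex $z_j$, and choose for each $j\ge2$ a neighbor $Q_{\pi(j)}$ of $Q_j$ in $H$ with $\pi(j)<j$, so that:
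\begin{enumerate}[(a)]
\item both parts of $Q_1$ have at most $\lceil|Q_1|/2\rceil$ vertices;
\item every pair that links $Q_i$ and $Q_j$ is covered by $z_i$ or $z_j$;
\item for each $j\ge2$, either $Q_j\dn$ is empty, or some pair that links $Q_j$ and $Q_{\pi(j)}$ is covered by no vertex of $Q_j\dn\cup Q_{\pi(j)}\dn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the chains so that each one after the first has an earlier neighbor in $H$. Let $z_1$ be the $\lceil|Q_1|/2\rceil$-th vertex of $Q_1$ from the top, which gives~(a). For $j=2,\dots,m$ in turn, let $R_j$ be the set of pairs that link $Q_j$ to some $Q_i$ with $i<j$ and are not covered by $z_i$. The top of $Q_j$ covers $R_j$. Let $z_j$ be the lowest vertex of $Q_j$ that covers $R_j$. This gives~(b).

If $Q_j\dn$ is empty, let $Q_{\pi(j)}$ be any earlier neighbor. Otherwise the top of $Q_j\dn$ fails to cover some $p\in R_j$, so no vertex of $Q_j\dn$ covers $p$. This pair links $Q_j$ to an earlier chain $Q_i$ and is not covered by $z_i$, so no vertex of $Q_i\dn$ covers it either. Setting $\pi(j)=i$ gives~(c).
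\end{proof}

\paragraph*{Branching Algorithm.}
Let $\calI=(R,\calQ,r)$ be a state. The base case is $R=\emptyset$. Here a best solution consists of one vertex from each chain, and these can be chosen independently. So $\val_\calI(\kappa)$ is the minimum of $\sum_{Q\in\calQ}\min_{v\in Q}c(v,j_Q)$ over all $j_Q\in[k]$ with $\sum_Q j_Q\le\kappa$. We compute it in polynomial time by adding one chain at a time, as in~\eqref{eq:union}.

If $R\neq\emptyset$, we create \emph{children} of $\calI$ by the first case below that applies, and solve them recursively. In Cases~1, 2 and~4, we return the entrywise minimum of their tables.

\medskip\noindent
\textbf{Case 1.} \emph{Some pair $(s,t)\in R$ is touched by no chain.}
For $u\in\{s,t\}$, let $Q_u$ be the set of ancestors of $u$ in $F$ that are not ancestors of any top, and create the child $(R,\calQ\cup\{Q_u\},r)$. If $Q_u$ is nonempty, then it is a chain with bottom $u$. Its top is incomparable with the other tops, since none of those is an ancestor of $u$.

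\medskip\noindent
\textbf{Case 2.} \emph{Some pair is touched by exactly one chain $Q$.}
Split $Q$ at its lowest vertex that covers all pairs touched only by $Q$. Create an \emph{upper child} by replacing $Q$ with $Q\up$, and a \emph{lower child} by replacing $Q$ with $Q\dn$.

\medskip\noindent
In the remaining two cases, every pair of $R$ links two chains.

\medskip\noindent
\textbf{Case 3.} \emph{$H$ is disconnected.}
Partition $\calQ$ into nonempty families $\calQ'$ and $\calQ''$ with no edge between them. Partition $R$ accordingly into $R'$ and $R''$. For all $r'\ge|\calQ'|$ and $r''\ge|\calQ''|$ with $r'+r''=r$, create the children $\calI'_{r'}=(R',\calQ',r')$ and $\calI''_{r''}=(R'',\calQ'',r'')$. For each $\kappa$, return
\[
  \min_{r'+r''=r}\ \min_{\kappa'+\kappa''=\kappa}\big(\val_{\calI'_{r'}}(\kappa')+\val_{\calI''_{r''}}(\kappa'')\big).
\]

\noindent
\textbf{Case 4.} \emph{$H$ is connected.}
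Apply Lemma~\ref{lem:split}. For each $j\ge2$, create an \emph{upper child} by replacing both $Q_j$ and $Q_{\pi(j)}$ with their upper parts, and a \emph{lower child} by replacing both with their lower parts.

The edges $Q_jQ_{\pi(j)}$ form a spanning tree of $H$. This tree has exactly two proper colorings with the colors $\uparrow$ and $\downarrow$, and they are opposite to each other. For each of them, create an \emph{alternating child} by replacing every chain with the part named by its color.

\begin{lemma}\label{lem:correct}
If the tables of the children are correct, then the algorithm returns $\val_\calI$.
\end{lemma}

\begin{proof}
In Cases~1, 2 and~4, every solution of a child is a solution of $\calI$. So it suffices to show that every solution $A$ of $\calI$ is a solution of some child. In Case~1, some $a\in A$ is an ancestor of some $u\in\{s,t\}$. The vertex $a$ lies on no chain, as $(s,t)$ is untouched. It is therefore not an ancestor of a top, since $A$ is an antichain that meets every chain. Hence $a\in Q_u$. In Case~2, $A$ meets $Q\up$ or $Q\dn$. In Case~4, color each chain by the part that $A$ meets. If some $Q_j$ and $Q_{\pi(j)}$ get the same color, then $A$ is a solution of an upper or a lower child. Otherwise it is a solution of an alternating child.

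In Case~3, let $V'$ and $V''$ be the sets of descendants of the tops of $\calQ'$ and $\calQ''$, respectively. No vertex of $V'$ is comparable with a vertex of $V''$. Both endpoints of each pair of $R'$ lie in $V'$, so a vertex outside $V'$ that covers such a pair is a proper ancestor of a top of $\calQ'$. Consequently, if an antichain $A$ meets every chain of $\calQ'$ and covers $R'$, then so does $A\cap V'$. The same holds for $V''$. Thus a solution $A$ of $\calI$ gives solutions $A\cap V'$ of $\calI'_{r'}$ and $A\cap V''$ of $\calI''_{r-r'}$, where $r'=|A\cap V'|$. Conversely, solutions $A'$ of $\calI'_{r'}$ and $A''$ of $\calI''_{r-r'}$ give the solution $(A'\cap V')\cup(A''\cap V'')$ of $\calI$. Dropping vertices does not increase the cost, so the claim follows from~\eqref{eq:union}.
\end{proof}

\begin{lemma}\label{lem:time}
On the initial state, the algorithm runs in time $2^{\OO(q^2\log q)}\cdot n^{\OO(1)}$.
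\end{lemma}

\begin{proof}
Each node of the search tree takes polynomial time and has at most $2q$ children. Call a step from a state to a child \emph{minor} if it leads to the upper child of Case~2 or to an alternating child of Case~4. Call all other steps \emph{major}. We establish three facts.

\smallskip
\emph{(i) A path from the root has at most $M=2q(q+1)+1$ major steps.}
Consider the measure
\[
  \mu(\calI)=m+|E(H)|+(q+1)(r-m).
\]
It is nonnegative, and equals $q(q+1)$ at the root. It drops in Case~1, where $m+|E(H)|$ grows by at most $m+1\le q$ and the last term falls by $q+1$. It drops in Case~3, where $m$ falls and neither $|E(H)|$ nor $r-m$ grows. It does not grow in Cases~2 and~4, because shortening chains creates no edge of $H$. It drops in an upper child of Case~4: there $z_j$ and $z_{\pi(j)}$ are bottoms, so the edge $Q_jQ_{\pi(j)}$ disappears by Lemma~\ref{lem:split}(b).

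The other major steps lead to lower children. A lower child has a pair that no chain touches, by the choice of the splitting vertex in Case~2 and by Lemma~\ref{lem:split}(c) in Case~4. So the next step, if there is one, belongs to Case~1 and lowers $\mu$. This proves~(i).

\smallskip
\emph{(ii) A run of consecutive minor steps has length less than $L=(q+1)(q\lceil\log n\rceil+1)$.}
Minor steps only shorten chains. In Case~4 we have $|Q_1|\ge2$, because $Q_1$ touches a pair that its bottom does not cover. By Lemma~\ref{lem:split}(a), a minor step of Case~4 therefore lowers $\sum_{Q\in\calQ}\lceil\log|Q|\rceil$. So the run has at most $q\lceil\log n\rceil$ such steps. A minor step of Case~2 removes all pairs touched only by $Q$ and changes no top, so at most $q$ of these occur in a row. This proves~(ii).

\smallskip
\emph{(iii) A pair survives at most one of the minor steps from a given state.}
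Only Case~4 has two minor steps. By Lemma~\ref{lem:split}(b), the pair is covered by some $z_i$. One of the two colorings replaces $Q_i$ with $Q_i\up$, whose bottom is $z_i$, and so removes the pair.

\smallskip
Now fix a pair $p$ and count the nodes whose set $R$ contains $p$. Pairs are never added, so $p$ is present along the whole path from the root to such a node. By~(iii), this path is determined by the lengths of its runs of minor steps and by the child chosen at each major step. By~(i) and~(ii), the number of such nodes is at most
\[
  \sum_{i=0}^{M}L^{i+1}(2q)^i\le(2qL)^{M+1}=2^{\OO(q^2\log q)}\cdot(\log n)^{M+1}.
\]
The inequality $x^d\le d!\,e^x$ for $x\ge0$ gives $(\log n)^{M+1}\le(M+1)!\,n^2=2^{\OO(q^2\log q)}\cdot n^2$. There are at most $n^2$ pairs, and every node that has a child contains one of them. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
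Set $q=k$ and process the vertices from the leaves to the root. When we reach $v$, the values $c(u,\cdot)$ are known for all vertices $u$ of $T_v^\dag$, so we can run the branching algorithm with $F=T_v^\dag$. Antichains with more than $k$ vertices have infinite cost. Hence, by Lemmas~\ref{lem:antichain} and~\ref{lem:correct}, the algorithm returns $\opt(T_v^\dag,\kappa)$ for all $\kappa\le k$, and this gives $c(v,\cdot)$. A last run with $F=T$ returns $\opt(T,k)$, which we compare with $\ww$. There are $n+1$ runs, and Lemma~\ref{lem:time} bounds the time of each.
\end{proof}

\section{\wmct{} Parameterized by the Number of Leaves}\label{sec:l}

The exponential factor in Lemma~\ref{lem:time} depends only on $q$. The budget $k\le n$ affects only the length of the tables.

\begin{proof}[Proof of Theorem~\ref{thm:l}]
For an antichain $A$, the subtrees $T_a$ with $a\in A$ are disjoint, and each contains a leaf of $T$. Hence $|A|\le\ell$, and the proof of Theorem~\ref{thm:k} applies with $q=\ell$.
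\end{proof}

\section{Future Directions}\label{sec:future}

The exponent in Theorem~\ref{thm:k} is quadratic because the edges of $H$ may disappear one at a time. Can \wmct{} be solved in time $2^{\OO(k\log k)}\cdot n^{\OO(1)}$, or even $2^{\OO(k)}\cdot n^{\OO(1)}$? It would also be interesting to know whether a splitting step like Lemma~\ref{lem:split} can simplify the algorithms for weighted pair cuts and multicuts in general graphs~\cite{KKPW3,KMPSW}.

\end{document}
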